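\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\Av}{\mathrm{Av}}

\begin{document}
\title{{\bf Multiple topplings in the Abelian sandpile model
in dimension $d=3$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotesize
\begin{quote}
{\bf Abstract:}
We prove that multiple topplings are not negligible in the stationary
Abelian sandpile on $\Z^3$. At every site, however far from the added
grain, repeated topplings make up a fraction of the mean number of
topplings that is bounded away from zero. Hence Dhar's Green function
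bound on the toppling probability is not asymptotically sharp. We also
show that almost all topplings at distance $r$ belong to avalanches with
at least $c\log r$ waves. The proofs relate the repetition of waves to
annuli that a spanning tree crosses only once.
\end{quote}
\normalsize

\section{Introduction}

In the Abelian sandpile model of Bak, Tang and Wiesenfeld \cite{btw}, one
added grain can start an avalanche of any size, during which a site may
topple many times. Dhar \cite{dhar} found that in the stationary state the
mean number of topplings at $x$ caused by a grain at $0$ is the Green
function $G(0,x)$. Ivashkevich, Ktitarev and Priezzhev \cite{ikp} split an
avalanche into waves, in each of which a site topples at most once, and
showed that waves are counted by two-component spanning trees. These two
results would describe avalanches if multiple topplings could be ignored.
In three dimensions simulations find few of them, and it is customary to
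neglect them and to assign to avalanches the exponents of waves; see
\cite{gm,lu} and the discussion in \cite{klgp}.

On the mathematical side, the stationary measure $\mu$ on $\Z^d$ was
constructed in \cite{aj}. Avalanches are almost surely finite, by \cite{jr}
for $d\ge3$ and by the recent work of Bou-Rabee \cite{br} for $d=2$.
Writing $\Av$ for the set of toppled sites, one has in $d=3$
\begin{equation}\label{e:known}
  c\,\|x\|^{-1-\alpha}\le\mu(x\in\Av)\le G(0,x)\asymp\|x\|^{-1},
\end{equation}
where $\alpha\in[1/3,1)$ is the intersection exponent of loop-erased
random walk. The lower bound comes from the last wave \cite{bhj,lls}, and
the upper bound from Dhar's formula. Bhupatiraju, Hanson and J\'arai
\cite{bhj} expected Dhar's bound not to be sharp in $d=3$. They pointed
out the difficulty of proving any improvement, since the joint law of the
waves is not known. The recent three-dimensional results of Li, Liu and
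Shiraishi \cite{lls} and of Yan \cite{yan} give the tail behaviour of
individual waves, and upper bounds for avalanches. An early version of
\cite{lls} identified the law of the first wave with that of the
two-component tree, which would make the upper bound in \eqref{e:known} an
equality. The revised version poses the avalanche exponents as a question.

We show that multiple topplings cannot be neglected in $d=3$, and that
\[
  \mu(x\in\Av)\le(1-c)\,G(0,x)\qquad\text{for all $x\in\Z^3$.}
\]
To our knowledge this is the first improvement of Dhar's bound in this
dimension that survives as $x\to\infty$. More generally, for every $k$ the
topplings after the $k$-th carry at least a fraction $c^k$ of the mean
$G(0,x)$. We also find that an avalanche, seen from a typical toppling at
distance $r$, has a peak: all sites within distance $a\ll r$ of the origin
topple at least $c\log(r/a)$ times. For avalanches with fewer than
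$c\log r$ waves, Dhar's bound improves by a power of $r$.

We do not determine the exponent $\theta$ in
$\mu(x\in\Av)=\|x\|^{-1-\theta+o(1)}$, and the expectation of \cite{bhj}
that $\theta>0$ remains open. Our results do show that the two parts of the
customary picture are incompatible: if avalanches have the wave exponent
$\theta=0$, then an avalanche reaching a distant site has many waves.

The argument starts from an observation of Priezzhev, Ktitarev and
Ivashkevich \cite{pki}, also used in the planar results of \cite{bhj,br}.
A wave leaves the heights in its interior unchanged, so the next wave
begins by repeating it. We show that every annulus which the spanning tree
of a wave crosses only once forces one further wave. Many consecutive
waves can therefore be read off from a single tree. We then prove that, for
a wave reaching a distant site, most annuli of large aspect ratio are of
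this kind.

Section \ref{s:def} contains the definitions and the statements of the
theorems. In Section \ref{s:waves} we derive the theorems from one estimate
on consecutive waves. Section \ref{s:trees} reduces this estimate to a
bound on crossings in two-component spanning trees. Section
\ref{s:compare} reduces that bound to a property of the uniform spanning
tree of $\Z^3$, which we prove in Section \ref{s:cross}. The survey
\cite{jarai} covers the background on sandpiles.

\section{Notation and definitions}\label{s:def}

We write $\|\cdot\|$ for the maximum norm, and put
$B(x,r)=\{y\in\Z^3:\|y-x\|\le r\}$, $B(r)=B(0,r)$ and
$S(r)=\{y\in\Z^3:\|y\|=r\}$. The number of neighbours of $y$ in a set $F$
is $\deg_F(y)$. Positive constants $c,C$ are absolute and may change from
line to line.

Let $V\subset\Z^3$ be finite. A configuration $\eta:V\to\{0,1,\dots\}$ is
stable if all heights are at most $5$. A site of height at least $6$
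topples by sending one grain to each neighbour, and grains leaving $V$ are
lost. The stable result, and the number of topplings at each site, do not
depend on the order of topplings \cite{dhar}. The operator $a_{x,V}$ adds a
grain at $x$ and stabilizes. We let $N_V(y,x)$ be the number of topplings
at $x$ caused by a grain added at $y$, and abbreviate $N_V(x)=N_V(0,x)$.

The matrix $\Delta_V$, indexed by $V$, has entries $6$ on the diagonal,
$-1$ for pairs of neighbours, and $0$ otherwise. Its inverse $G_V$
increases to a limit $G$ as $V\uparrow\Z^3$. We use the standard estimates
\cite{ll}
\begin{equation}\label{e:green}
  G(0,x)\le\frac{C}{\|x\|\vee1},\qquad
  G_V(0,z)\ge\frac{c_0}{\|z\|}\quad\text{if $z\ne0$ and }V\supseteq B(2\|z\|).
\end{equation}
We also use that a simple random walk started at distance at least $R$
from $0$ visits $B(r)$, $r\ge1$, with probability at most $Cr/R$.

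\subsection{Recurrent configurations}

A nonempty set $F\subseteq V$ is forbidden for $\eta$ if
$\eta(y)<\deg_F(y)$ for all $y\in F$. The stable configurations with no
forbidden set are called recurrent, and form the set $\cR_V$. The
stationary measure $\mu_V$ is uniform on $\cR_V$. By \cite{dhar,md}, each
$a_{x,V}$ permutes $\cR_V$, and
\begin{equation}\label{e:dhar}
  |\cR_V|=\det\Delta_V,\qquad \E_{\mu_V}N_V(y,x)=G_V(y,x).
\end{equation}

\subsection{Infinite volume: questions and results}

The measures $\mu_V$ converge weakly to a measure $\mu$ as
$V\uparrow\Z^3$ \cite{aj}. Add a grain at $0$ to a sample from $\mu$, let
$N(x)$ be the number of topplings at $x$, and put $\Av=\{x:N(x)\ge1\}$.
J\'arai and Redig \cite[Section 3]{jr} proved that the avalanche is almost
surely finite and that
\begin{equation}\label{e:dharinf}
  \E_\mu N(x)=G(0,x).
\end{equation}
The event that $N$ equals a given finitely supported function depends on
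finitely many heights, and coincides with the corresponding event for $N_V$
when $V$ is large. Thus $N_V$ under $\mu_V$ converges in distribution to
$N$ under $\mu$.

One can ask in three ways whether multiple topplings are negligible.
\begin{enumerate}
\item Does $\mu(x\in\Av)/G(0,x)$ tend to $1$ as $x\to\infty$?
\item Do avalanches in which the origin topples a bounded number of times
  produce a positive fraction of the topplings at a distant site?
\item In a large box, is the mean number of toppled sites asymptotic to the
  mean number of topplings?
\end{enumerate}
The following theorems answer all three questions in the negative.

\begin{theorem}\label{t:repeat}
There is $c>0$ such that for all $x\in\Z^3$ and all integers $k\ge1$,
\[
  \E_\mu\big[(N(x)-k)_+\big]\ge c^k\,G(0,x).
\]
In particular, $\mu(x\in\Av)\le(1-c)\,G(0,x)$.
\end{theorem}

\begin{theorem}\label{t:peak}
There are $c,\delta>0$ and $C<\infty$ such that for all $z\in\Z^3$ and all
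integers $1\le a\le\|z\|$,
\[
  \E_\mu\Big[N(z)\,;\ \min_{x\in B(a)}N(x)\le c\log\frac{\|z\|}{a}\Big]
  \le C\Big(\frac{a}{\|z\|}\Big)^{\delta}G(0,z).
\]
\end{theorem}

\begin{theorem}\label{t:box}
There is $c>0$ such that the following holds for all large $L$. Let
$V=B(L)$, and add a grain to a sample from $\mu_V$ at an independent
uniformly chosen site $Y\in V$. Then
\[
  \E\,\big|\{x\in V:N_V(Y,x)\ge1\}\big|\le(1-c)\,\E\sum_{x\in V}N_V(Y,x).
\]
\end{theorem}

The case $a=1$ of Theorem \ref{t:peak} gives
\begin{equation}\label{e:few}
  \mu\big(z\in\Av,\ N(0)\le c\log\|z\|\big)\le C\|z\|^{-1-\delta}.
\end{equation}
So if $\mu(z\in\Av)=\|z\|^{-1+o(1)}$, then conditionally on $z\in\Av$ we
have $N(0)>c\log\|z\|$ with probability tending to one. As recalled below,
$N(0)$ is the number of waves.

\section{Persistent waves}\label{s:waves}

In this section we state the main estimate and deduce the three theorems.

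Let $V\supseteq B(1)$, and add a grain at $0$ to $\eta\in\cR_V$. If $0$ is
unstable, topple it once and then stabilize $V\setminus\{0\}$. No site
topples twice in this step, and the set $W_1$ of toppled sites, including
$0$, is the first wave. Repeating the step while $0$ is unstable gives the
waves $W_1,\dots,W_{N_V(0)}$ \cite{ikp}. The height at $0$ is $6$ before
each wave, so a wave is followed by another exactly when it contains all
six neighbours of $0$. The number of waves containing $x$ is $N_V(x)$.

For integers $a,k\ge1$, call the $j$-th wave \emph{$(a,k)$-persistent} if
the waves $W_j,\dots,W_{j+k-1}$ all exist and all contain $B(a)$.

\begin{proposition}\label{p:main}
There are an integer $K\ge16$ and $C_0<\infty$ with the following property.
Let $a,k\ge1$ be integers, let $\|z\|\ge2aK^k$, and let
$V\supseteq B(\|z\|)$ be finite. Then
\[
  \E_{\mu_V}\,\big|\{j: z\in W_j\text{ and the $j$-th wave is not
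  $(a,k)$-persistent}\}\big|\le\frac{C_0\,4^{-k}}{\|z\|}.
\]
\end{proposition}

The proof occupies Sections \ref{s:trees}--\ref{s:cross}.

\begin{proof}[Proof of Theorem \ref{t:repeat} (assuming Proposition
\ref{p:main})]
Fix an integer $k_0\ge1$ with $C_04^{-k_0}\le c_0/2$. Given $x$ and $k$,
put $a=\|x\|\vee1$ and $l=k+k_0$, and choose $z$ with $\|z\|=2aK^l$.
Suppose that $V\supseteq B(2\|z\|)$. By \eqref{e:green} and \eqref{e:dhar},
the mean number of waves containing $z$ is at least $c_0/\|z\|$. By the
proposition, the mean number of $(a,l)$-persistent waves is therefore at
least $c_0/(2\|z\|)$.

Such a wave contains $x$, and is followed by at least $l-1\ge k$ further
waves containing $x$. Hence an avalanche has at most $(N_V(x)-k)_+$ of
them. We obtain
\begin{equation}\label{e:finite}
  \E_{\mu_V}\big[(N_V(x)-k)_+\big]\ge\frac{c_0}{4aK^{k+k_0}}
  \qquad\text{if }V\supseteq B(4aK^{k+k_0}).
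\end{equation}
The left hand side equals $G_V(0,x)-\E_{\mu_V}[N_V(x)\wedge k]$. By
convergence in distribution and \eqref{e:dharinf}, it tends to
$\E_\mu[(N(x)-k)_+]$ as $V\uparrow\Z^3$. Since $G(0,x)\le C/a$, the first
assertion follows. The second is the case $k=1$, because
$\mu(x\in\Av)=G(0,x)-\E_\mu[(N(x)-1)_+]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:peak} (assuming Proposition
\ref{p:main})]
Put $\rho=\|z\|/a$ and $k=\lfloor\log(\rho/2)/\log K\rfloor$. For bounded
$\rho$ the claim follows from \eqref{e:dharinf} by enlarging $C$. We may
thus assume that $k>c\log\rho>0$, where $c=1/(2\log K)$.

If $\min_{B(a)}N_V<k$, then no wave is $(a,k)$-persistent. The proposition
gives, for all large $V$,
\[
  \E_{\mu_V}\Big[N_V(z)\,;\ \min_{x\in B(a)}N_V(x)<k\Big]
  \le\frac{C_04^{-k}}{\|z\|}.
\]
The same bound holds under $\mu$ by Fatou's lemma. Together with
\eqref{e:green}, this proves the theorem with $\delta=\log4/\log K$.
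\end{proof}

\begin{proof}[Proof of Theorem \ref{t:box} (assuming Proposition
\ref{p:main})]
Let $y\in B(L/2)$. After translation by $y$, the bound \eqref{e:finite}
with $k=1$ applies to all $x$ with $1\le\|x-y\|\le L/(8K^{1+k_0})$. Summing
over these $x$ and averaging over $Y$ gives, for large $L$,
\[
  \E\sum_{x\in V}(N_V(Y,x)-1)_+\ge cL^2 .
\]
The left hand side is the difference of the two expectations in the
theorem. The larger of these is at most $CL^2$ by \eqref{e:green} and
\eqref{e:dhar}.
\end{proof}

\section{Waves and two-component spanning trees}\label{s:trees}

We now give a sufficient condition for persistence in terms of a spanning
forest. Throughout, $V\supseteq B(1)$ is finite and $U=V\setminus\{0\}$.

For $\xi\in\cR_U$, let $\cW(\xi)$ be the smallest set $W\ni0$ such that
\begin{equation}\label{e:closure}
  y\in U,\quad \xi(y)+\deg_W(y)\ge6\qquad\Longrightarrow\qquad y\in W.
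\end{equation}
Define $\cW_r(\xi)$ in the same way, imposing \eqref{e:closure} only for
$y\in B(r)$. Then $\cW_r(\xi)\subseteq\cW(\xi)$, and $\cW_r(\xi)$ depends
only on the heights in $B(r)\cap U$. If the configuration on $U$ just
before a wave is $\xi$, then the wave is $\cW(\xi)$. The configuration on
$U$ after the wave is $A\xi$, where $A=\prod_{y\sim0}a_{y,U}$.

The next lemma is known \cite{ikp,bhj}, and we include its short proof.

\begin{lemma}\label{l:count}
The map $(\eta,j)\mapsto A^{j-1}(\eta|_U)$ is a bijection from the pairs
with $\eta\in\cR_V$ and $1\le j\le N_V(0)$ onto $\cR_U$.
\end{lemma}

\begin{proof}
The restriction $\eta|_U$ has no forbidden set, so the image $\xi$ of a
pair lies in $\cR_U$. Given $\xi$, let $i\ge0$ be minimal such that
$\cW(A^i\xi)$ misses a neighbour of $0$. Then $i=N_V(0)-j$. The
configuration $a_{0,V}\eta$ equals $A^{i+1}\xi$ on $U$, and its height at
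$0$ is the number of neighbours of $0$ in $\cW(A^i\xi)$. So $\xi$
determines $a_{0,V}\eta$, hence $\eta$, and hence $j$. Finally, by
\eqref{e:dhar} and Cramer's rule, the number of pairs is
$G_V(0,0)\det\Delta_V=\det\Delta_U=|\cR_U|$.
\end{proof}

Iterating the observation of \cite{pki} on the interior of a wave gives the
following.

\begin{lemma}\label{l:repeat}
Let $1\le p_1<q_1<p_2<\dots<p_k<q_k$ be integers with $B(q_k)\subseteq V$.
Suppose that $\xi\in\cR_U$ satisfies $\cW_{q_i}(\xi)\supseteq B(p_i)$ for
$1\le i\le k$. Then the wave corresponding to $\xi$ is
$(p_1,k)$-persistent.
\end{lemma}

\begin{proof}
We claim that $A^j\xi$ agrees with $\xi$ on $B(q_{k-j})\cap U$ for
$0\le j<k$. This is trivial for $j=0$. If it holds for $j$, then
\[
  \cW(A^j\xi)\supseteq\cW_{q_{k-j}}(A^j\xi)=\cW_{q_{k-j}}(\xi)
  \supseteq B(p_{k-j}).
\]
In this wave each site of $B(p_{k-j}-1)$ topples once, as do its six
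neighbours, so its height does not change. When $j+1<k$ we have
$q_{k-j-1}\le p_{k-j}-1$, which gives the claim for $j+1$.

Thus $\cW(\xi),\dots,\cW(A^{k-1}\xi)$ all contain $B(p_1)$. In particular
they contain the neighbours of $0$, so they are consecutive waves of one
avalanche.
\end{proof}

Identify all sites outside $V$ to a single vertex $\partial$, and remove
loops. For $v\in V$, a \emph{two-component spanning tree with roots
$v,\partial$} is a spanning forest of this graph with exactly two
components, one containing $v$ and the other $\partial$. By the matrix-tree
theorem there are $\det\Delta_{V\setminus\{v\}}=G_V(v,v)|\cR_V|$ of them.
When $v=0$, we write $\cT(\omega)$ for the vertex set of the component of
$0$ in the forest $\omega$.

We need a version of the burning bijection \cite{md} that displays all the
sets $\cW_r$ at once. We burn one edge at a time as in \cite{clb}, and in
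nested stages, an idea taken from \cite{gj}.

\begin{lemma}\label{l:bij}
There is a bijection $\xi\mapsto\omega$ from $\cR_U$ onto the two-component
spanning trees with roots $0,\partial$ such that $\cW(\xi)=\cT(\omega)$
and, for every integer $r\ge1$, the set $\cW_r(\xi)$ consists of the sites
joined to $0$ by a path of $\omega$ inside $B(r)$.
\end{lemma}

\begin{proof}
Initially only $0$ and $\partial$ are burnt. An edge is available if it has
not been examined and joins a burnt vertex $u$ to an unburnt vertex $y$. We
examine available edges one at a time. If the examined edge is the
$(6-\xi(y))$-th examined edge at $y$, then $y$ burns and the edge is put in
$\omega$. Otherwise the edge is discarded.

The edges are chosen as follows, with ties broken by a fixed order. In
stage $r=1,2,\dots$ we examine available edges with $u\ne\partial$ and
$y\in B(r)$ until none is left. After the first stage with
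$B(r)\supseteq V$, a final stage examines available edges without
restriction until none is left.

Suppose that a nonempty set $F$ is left unburnt. Then each $y\in F$ has had
$6-\deg_F(y)$ edges examined without burning, so $\xi(y)<\deg_F(y)$. This
contradicts $\xi\in\cR_U$. Hence $\omega$ is a two-component spanning tree
with roots $0,\partial$. From $\omega$ one can replay the procedure and
read off each $\xi(y)$. The map is thus injective, and it is bijective
because both sets have $\det\Delta_U$ elements.

At the end of stage $r$, the burnt sites of $V$ form the set $\cW_r(\xi)$.
Each of them is joined to $0$ by a path of $\omega$ inside $B(r)$. Moreover
every edge from this set to another site of $B(r)\cap V$ has been
discarded, so no other site is joined to $0$ inside $B(r)$. Taking
$B(r)\supseteq V$ gives $\cW(\xi)=\cT(\omega)$.
\end{proof}

For integers $1\le p<q$, a \emph{crossing} of the annulus
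$\{p\le\|x\|\le q\}$ is a path of $\omega$ inside the annulus that joins
$S(p)$ to $S(q)$. Let $D(p,q)$ be the event that there are two
vertex-disjoint crossings. This event is increasing, and depends only on
the edges with both ends in the annulus.

\begin{lemma}\label{l:cut}
Let $\omega$ be a two-component spanning tree with roots $0,\partial$, and
let $B(q)\subseteq V$. If $\cT(\omega)$ meets $S(q)$ and $D(p,q)$ fails,
then every site of $B(p)$ is joined to $0$ by a path of $\omega$ inside
$B(q)$.
\end{lemma}

\begin{proof}
Any path from $B(p)$, stopped at its first visit to $S(q)$, lies in $B(q)$
and contains a crossing. There is such a path starting from $0$. By
Menger's theorem some vertex $w$ lies on every crossing, and so $w$ is
joined to $0$ inside $B(q)$.

Let $y\in B(p)$, and follow the path from $y$ to the root of its component.
If this path does not visit $S(q)$, then it stays in $B(q)$ and ends at
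$0$. Otherwise it reaches $w$ no later than its first visit to $S(q)$. In
both cases $y$ is joined to $0$ inside $B(q)$.
\end{proof}

For a set $E$ of two-component spanning trees with roots $0,\partial$, put
$m_V(E)=|E|/|\cR_V|$. By Lemmas \ref{l:count} and \ref{l:bij}, this is the
mean number of waves whose forest lies in $E$. The following estimate is
proved in the next two sections.

\begin{proposition}\label{p:annuli}
There are an integer $\Lambda\ge2$ and $C_0<\infty$ with the following
property. Let $a,k\ge1$ be integers, and put $p_i=a(2\Lambda)^{i-1}$. Let
$E$ be the event that at least $k$ of the events $D(p_i,\Lambda p_i)$,
$1\le i\le2k$, occur. If $\|z\|\ge2a(2\Lambda)^{2k}$ and
$V\supseteq B(\|z\|)$, then
\[
  m_V\big(E\cap\{z\in\cT\}\big)\le\frac{C_0\,4^{-k}}{\|z\|}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:main} (assuming Proposition
\ref{p:annuli})]
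Take $K=(2\Lambda)^2$. Consider a wave containing $z$, with configuration
$\xi$ and forest $\omega$. If $\omega\notin E$, then $D(p_i,\Lambda p_i)$
fails for at least $k$ indices $i$. For each of them, Lemmas \ref{l:bij}
and \ref{l:cut} give $\cW_{\Lambda p_i}(\xi)\supseteq B(p_i)$. Since
$a\le p_i<\Lambda p_i<p_{i+1}$, Lemma \ref{l:repeat} applied to $k$ of
these annuli shows that the wave is $(a,k)$-persistent. The expectation in
Proposition \ref{p:main} is therefore at most $m_V(E\cap\{z\in\cT\})$.
\end{proof}

\section{Comparison with the uniform spanning tree}\label{s:compare}

In this section we separate the rare event $\{z\in\cT\}$ from the crossing
events, and compare the latter with events for the uniform spanning tree.

Let $\nu$ be the law of the uniform spanning tree of $\Z^3$. It is the weak
limit, as $V'\uparrow\Z^3$, of the uniform spanning trees of the graphs
$V'\cup\{\partial\}$ \cite{pem,blps}. We use two properties of uniform
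spanning trees of finite graphs \cite{fm}, \cite[Section 6]{lyons}.
\begin{itemize}
\item[(a)] Identifying vertices can only decrease the probability of an
  increasing event.
\item[(b)] For increasing events depending on pairwise disjoint sets of
  edges, the probability of the intersection is at most the product of the
  probabilities.
\end{itemize}
Property (b) passes to $\nu$ for events depending on finitely many edges.

\begin{lemma}\label{l:compare}
Let $r=\|z\|\ge8$ and $V\supseteq B(r)$. If $E$ is an increasing event
depending only on the edges with both ends in $B(r/2)$, then
\[
  m_V\big(E\cap\{z\in\cT\}\big)\le\frac Cr\,\nu(E).
\]
\end{lemma}

\begin{proof}
Let $\nu_V^z$ be the uniform measure on two-component spanning trees with
roots $z,\partial$. The forests with roots $0,\partial$ in which
$z\in\cT$ are exactly the forests with roots $z,\partial$ in which $0$ is
joined to $z$. Hence
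\begin{equation}\label{e:reroot}
  m_V\big(E\cap\{z\in\cT\}\big)
  =G_V(z,z)\,\nu_V^z\big(E\cap\{0\leftrightarrow z\}\big).
\end{equation}

Condition $\nu_V^z$ on the states of all edges with both ends in $B(r/2)$.
Let $H$ be the graph obtained by contracting those that are present and
deleting those that are absent. The rest of the forest is a uniform
two-component spanning tree of $H$ with roots $z,\partial$. Let $h(y)$ be
the probability that random walk on $H$, started at the vertex containing
$y$, hits $z$ before $\partial$. By Wilson's algorithm \cite{wilson}, the
conditional probability of $\{0\leftrightarrow z\}$ is $h(0)$.

Put $M=\max_{B(r/2)}h$. A walk from $B(r/2)$ visits
$S(\lfloor3r/4\rfloor)$ before it can reach $z$ or $\partial$. From there
it moves as simple random walk on $\Z^3$ until it enters $B(r/2)$ or leaves
$V$. Simple random walk from $S(\lfloor3r/4\rfloor)$ ever hits $z$ with
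probability at most $C/r$, and ever enters $B(r/2)$ with probability at
most $1-c$. Therefore
\[
  M\le C/r+(1-c)M .
\]
So $h(0)\le C/r$, uniformly in the conditioning.

As $E$ is determined by the conditioning and $G_V(z,z)\le G(0,0)$, the
right hand side of \eqref{e:reroot} is at most $(C/r)\,\nu_V^z(E)$. For
$V'\supseteq V$, the measure $\nu_V^z$ is the uniform spanning tree measure
of the graph obtained from $V'\cup\{\partial\}$ by identifying $z$ and all
of $V'\setminus V$ with $\partial$. Applying (a) and letting
$V'\uparrow\Z^3$ gives $\nu_V^z(E)\le\nu(E)$.
\end{proof}

The remaining input is a uniform bound for a single annulus.

\begin{proposition}\label{p:double}
There is an integer $\Lambda\ge2$ such that $\nu(D(p,\Lambda p))\le1/16$
for all integers $p\ge1$.
\end{proposition}

We multiply this bound over disjoint annuli, as is done for planar trees in
\cite{abnw} and for planar waves in \cite{yan}.

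\begin{proof}[Proof of Proposition \ref{p:annuli} (assuming Proposition
\ref{p:double})]
The $2k$ annuli are disjoint and lie in $B(\|z\|/2)$. By (b),
\[
  \nu(E)\le\binom{2k}{k}16^{-k}\le4^{-k}.
\]
Since $E$ is increasing, Lemma \ref{l:compare} completes the proof.
\end{proof}

\section{Double crossings in the uniform spanning tree}\label{s:cross}

It remains to prove Proposition \ref{p:double}.

We generate $\nu$ by Wilson's algorithm rooted at infinity
\cite[Theorem 5.1]{blps}, and write $\gamma_x$ for the directed path from
$x$ to infinity. It has the law of the loop-erasure of an infinite simple
random walk from $x$. Two such paths coincide after they meet. Given the
paths from finitely many sites, the part of $\gamma_y$ up to its first
visit to their union is the loop-erasure of an independent walk from $y$,
stopped on hitting this union.

We use the following estimate of Sapozhnikov and Shiraishi
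\cite[Lemma 3.3]{ss}, in the form recorded in \cite[Section 2.2]{lls}.

\begin{lemma}\label{l:hit}
For every $M\ge1$ there are $\kappa>0$ and $C_M<\infty$ such that the
following holds for all $x\in\Z^3$ and $s>t>1$. With probability at least
$1-C_M(t/s)^M$, the path $\gamma_x$ has this property: for every
$v\in B(x,t)$, an independent simple random walk from $v$, stopped on
exiting $B(x,s)$, avoids $\gamma_x$ with probability at most
$(t/s)^\kappa$.
\end{lemma}

We fix $M=13$ and the corresponding $\kappa$. The next lemma says that, at
scale $r$, all paths quickly join one of boundedly many paths. The proof by
successive nets follows Schramm \cite{schramm}; see \cite{achs,lls} for
similar arguments in three dimensions.

\begin{lemma}\label{l:net}
For every $\varepsilon>0$ there is $n<\infty$ such that for every integer
$r\ge1$ there is a set $X\subseteq B(2r)$, with $|X|\le n$, for which the
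following event has $\nu$-probability at least $1-\varepsilon$: for all
$y\in B(r)$, the path $\gamma_y$ meets $\bigcup_{x\in X}\gamma_x$ before
leaving $B(y,r/2)$.
\end{lemma}

\begin{proof}
Let $j_0\ge\max\{3,1/\kappa\}$ be an integer, to be chosen in terms of
$\varepsilon$. For $j\ge j_0$ put
\[
  t_j=2^{-4j}r,\qquad s_j=2^{-3j}r,\qquad d_j=2^{-j}r,\qquad R_j=r+4d_j .
\]
Let $J$ be the first $j\ge j_0$ with $t_j\le1$, and put $X_J=B(R_J)$. For
$j_0\le j<J$ choose $X_j\subseteq B(R_j)$ of minimal size such that every
site of $B(R_j)$ is within distance $t_j$ of $X_j$. Then
$|X_j|\le C2^{12j}$ for $j_0\le j\le J$. Let $\cU_j$ be the union of the
paths $\gamma_x$ over $x\in X_{j_0}\cup\dots\cup X_j$.

For $j_0\le j<J$, let $H_j$ be the event that the property in Lemma
\ref{l:hit} holds with $(s,t)=(s_j,t_j)$ for every $x\in X_j$. It is
determined by the paths forming $\cU_j$, and
\[
  \nu(H_j^c)\le C2^{12j}2^{-13j}=C2^{-j}.
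\]

Suppose that $H_j$ holds. From $v\in B(R_j)$, choose $x\in X_j$ within
distance $t_j$, and run a walk until it exits $B(x,s_j)$. This trial stays
within distance $t_j+s_j+1\le3s_j$ of $v$, and hits $\cU_j$ with
probability at least $1-2^{-\kappa j}\ge1/2$. A walk from $y\in X_{j+1}$
can make $\lfloor d_j/(3s_j)\rfloor=\lfloor4^j/3\rfloor$ successive trials
inside $B(y,d_j)\subseteq B(R_j)$. By the strong Markov property and
Wilson's algorithm, the conditional probability that $\gamma_y$ leaves
$B(y,d_j)$ without first meeting $\cU_j$ is at most
$2^{-\lfloor4^j/3\rfloor}$.

Choose $j_0$ so large that
\[
  C\sum_{j\ge j_0}\big(2^{-j}+2^{12(j+1)}2^{-\lfloor4^j/3\rfloor}\big)
  \le\varepsilon .
\]
Then with probability at least $1-\varepsilon$, for all $j_0\le j<J$ and
all $y\in X_{j+1}$, the part of $\gamma_y$ up to its first visit to $\cU_j$
has diameter at most $2d_j$. On this event, the path from any site of
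$\cU_{j+1}$ reaches $\cU_j$ while staying within distance $2d_j$ of that
site. Since $B(r)\subseteq\cU_J$, the path from any $y\in B(r)$ reaches
$\cU_{j_0}$ while staying within distance $\sum_{j\ge j_0}2d_j\le r/2$ of
$y$. The set $X=X_{j_0}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:double}]
For integers $\lambda\ge9$ and $r\ge1$, consider the events
\begin{align*}
  I(r)&=\{\text{for some $y\in S(r)$, the path $\gamma_y$ visits
         $B(r/\lambda)$}\},\\
  O(r)&=\{\text{the paths $\gamma_y$, $y\in B(r)$, do not all first hit
         $S(\lambda r)$ at the same site}\}.
\end{align*}
We first check that
\begin{equation}\label{e:inout}
  D(p,\lambda^2p)\subseteq I(\lambda^2p)\cup O(p).
\end{equation}
A crossing from $y\in S(p)$ to $y'\in S(\lambda^2p)$ consists of initial
segments of $\gamma_y$ and $\gamma_{y'}$ ending at a common site $v$. If
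$I(\lambda^2p)$ fails, then $\|v\|>\lambda p$. The crossing then contains
the site where $\gamma_y$ first hits $S(\lambda p)$. If $O(p)$ also fails,
this site is the same for all crossings. This proves \eqref{e:inout}.

Fix $\varepsilon=1/64$, let $n$ and $X$ be as in Lemma \ref{l:net}, and
call the event in that lemma $Q$.

Let $r\ge\lambda$, and suppose that $Q\cap I(r)$ occurs. The path
$\gamma_y$ in the definition of $I(r)$ joins some $\gamma_x$, $x\in X$,
inside $B(y,r/2)$, and only afterwards visits $B(r/\lambda)$. So $\gamma_x$
visits $B(r/\lambda)$ after visiting a site of norm at least $r/2$. The
same is then true of the walk of which $\gamma_x$ is the loop-erasure.
Hence
\begin{equation}\label{e:in}
  \nu(I(r))\le\varepsilon+Cn/\lambda .
\end{equation}

Next let $r\ge1$, and put $s=\sqrt\lambda\,r$. We apply Lemma \ref{l:hit}
to $\gamma_0$ with $t=2r$. Except with probability
$C\lambda^{-13/2}+n(2/\sqrt\lambda)^\kappa$, every $\gamma_x$ with $x\in X$
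meets $\gamma_0$ before leaving $B(s+1)$. If $Q$ also occurs, then the same
is true of every $\gamma_y$ with $y\in B(r)$. Except with probability
$C/\sqrt\lambda$, the path $\gamma_0$ does not return to $B(s+1)$ after
hitting $S(\lambda r)$. When all these events occur, each $\gamma_y$,
$y\in B(r)$, first hits $S(\lambda r)$ at the same site as $\gamma_0$. Thus
\begin{equation}\label{e:out}
  \nu(O(r))\le\varepsilon+n(2/\sqrt\lambda)^\kappa+C/\sqrt\lambda .
\end{equation}

The number $n$ depends on neither $r$ nor $\lambda$. By \eqref{e:inout},
\eqref{e:in} and \eqref{e:out}, we can therefore choose $\lambda$ so large
that $\nu(D(p,\lambda^2p))\le4\varepsilon=1/16$ for every $p\ge1$. Taking
$\Lambda=\lambda^2$ proves the proposition, and with it Theorems
\ref{t:repeat}, \ref{t:peak} and \ref{t:box}.
\end{proof}

\end{document}
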